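\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\e{\varepsilon}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\sc Absence of complete photonic band gaps in Bravais lattices of atoms and other resonators of definite parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a three-dimensional Bravais lattice of lossless point dipoles has no complete photonic band gap: for every lattice, every polarisability and every frequency, the Maxwell system has a Bloch solution. This settles a question left open by Antezza and Castin. The same is true for resonators of any size with any finite number of modes of a common parity, with or without time-reversal symmetry. For two-site crystals such as rock salt, a complete gap must carry an odd Chern number. For the three cubic lattices and for generic lattices, sufficiently small dielectric balls open no gap among the first four bands, however large their permittivity.
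\end{abstract}

\section{Introduction}
\label{intro}

A standard way to create a gap in the spectrum of a periodic medium is to place a resonator in each period cell. For scalar waves one point scatterer per cell is enough, see \cite[Chapter III.1]{AGHH}. The electromagnetic counterpart is a lattice $\Lambda\subset\R^3$ of atoms, each of which responds to the field as a point dipole. In units where the speed of light is one, a wave of frequency $\omega>0$ and quasimomentum $k$ satisfies
\begin{equation}
\curl\curl E-\omega^2E=\omega^2\sum_{R\in\Lambda}\ee^{\ii k\cdot R}P\,\delta(x-R),\qquad \Theta P=E_{\rm reg}(0).
\label{point_intro}
\end{equation}
Here $P\in\C^3$ is the dipole moment, $E_{\rm reg}$ is the regular part of the field, and the Hermitian matrix $\Theta=\Theta(\omega)$ is the inverse polarisability with the radiation reaction removed. The model goes back to Hopfield \cite{Hopfield}. A \emph{complete}, or omnidirectional, gap is an interval of frequencies at which there is no non-zero solution for any $k\in\R^3.$

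In the long-wave approximation such a medium has negative permittivity just above its resonance, which suggests a gap. One was indeed reported for the face-centred cubic lattice in \cite{Coevorden}. Later computations found none, either for cubic lattices \cite{Klugkist} or for several less symmetric ones \cite{AC1}. Antezza and Castin \cite{AC2} then found numerically a complete gap for the diamond structure, which has two atoms per cell, and pointed out that no Bravais lattice with a gap is known. Computations for particular lattices cannot decide whether one exists. The degeneracies observed in the cubic case are lifted by a small strain, and one is also free to use anisotropic atoms or a static magnetic field.

Our main result (Theorem \ref{main} and Corollary \ref{main_point}) is that none of this helps:
\begin{center}
\emph{for all $\Lambda,$ $\omega>0$ and $\Theta=\Theta^*,$ the problem \eqref{point_intro} has a non-zero solution for some $k\in\R^3.$}
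\end{center}
Neither the size of the atom nor the number of its modes matters. What we use is that all the modes have the same parity with respect to the centre of the atom.

The dispersion relation of \eqref{point_intro} is usually written in terms of a matrix of lattice sums, which has poles on the spheres $|k+G|=\omega$ centred at the points of the dual lattice. We do not estimate these sums. Instead we pass to a semibounded operator in a space extended by the modes of the atom, and count its negative eigenvalues at the eight quasimomenta that are fixed by the inversion $k\mapsto-k.$ In a complete gap, the total number of modes of either parity, constant fields excluded, has to be odd. However, the fields of one of the two parities do not interact with the atoms, and such free waves come in pairs of polarisations. The first of these two facts rests on the relation between inversion eigenvalues and Chern numbers \cite{HPB, Turner}, and on the auxiliary longitudinal mode used in \cite{Christensen} to resolve the singularity of transverse fields at $k=0.$

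In Section \ref{model} we describe a class of crystals that contains both atomic lattices and dielectric composites, and show that point dipoles are exactly equivalent to members of this class. In Section \ref{prelim} we introduce the extended operator and recall a lemma on line bundles. The parity rule is proved in Section \ref{rule_section}. Section \ref{main_section} contains the main result, its version for two sites, and an example of a gap with three sites. In Section \ref{balls} we apply the rule to small dielectric balls of arbitrary contrast. Earlier work is discussed further in Section \ref{discussion}.

Throughout, $Q$ is a period cell of $\Lambda$ containing a neighbourhood of the origin, and
\[
\Lambda^*:=\{G:\ G\cdot R\in2\pi\Z\ \text{ for all }R\in\Lambda\},\qquad \T:=\R^3/\Lambda^*,\qquad {\mathcal K}:=\bigl(\tfrac12\Lambda^*\bigr)/\Lambda^*\cong(\Z/2\Z)^3.
\]
We write $L^2_k$ for the space of locally square integrable fields $u:\R^3\to\C^3$ with $u(x+R)=\ee^{\ii k\cdot R}u(x),$ $R\in\Lambda,$ with the norm of $L^2(Q).$ It depends only on the class of $k$ in $\T.$ The corresponding Sobolev space is $H^1_k.$ A field is called even or odd if $u(-x)=u(x)$ or $u(-x)=-u(x),$ respectively.

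\section{Bloch waves, $M$-matrix, and point dipoles}
\label{model}

\subsection{Crystals with resonators}

Fix $\omega>0.$ By a \emph{crystal} we mean the following data, all of which may depend on $\omega:$
\begin{enumerate}
\item A measurable $\Lambda$-periodic Hermitian matrix $\e(x),$ bounded and uniformly positive.
\item Fields $\varphi_1,\dots,\varphi_n,$ $n\ge0,$ such that $\ee^{c|x|}\varphi_j\in L^2(\R^3;\C^3)$ for some $c>0.$ These are the polarisation densities of the resonant modes.
\item A Hermitian $n\times n$ matrix $W(k)$ that is smooth in $k\in\T.$
\end{enumerate}
Define $\Phi_k:\C^n\to L^2_k$ by
\[
\Phi_kp:=\sum_{j=1}^np_j\sum_{R\in\Lambda}\ee^{\ii k\cdot R}\varphi_j(\cdot-R),\qquad\text{so that}\qquad(\Phi_k^*E)_j=\int_{\R^3}E\cdot\overline{\varphi_j}.
\]

\begin{definition}
A \emph{Bloch wave} with quasimomentum $k\in\T$ is a non-zero pair $(E,p)\in L^2_k\oplus\C^n$ such that
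\begin{equation}
\curl\curl E=\omega^2(\e E+\Phi_kp),\qquad W(k)p=\Phi_k^*E.
\label{system}
\end{equation}
The frequency $\omega$ is \emph{forbidden} if there is no Bloch wave for any $k\in\T.$
\end{definition}

For $n=0$ this is a dielectric photonic crystal. For $\e=I$ and $W=\Omega^2-\omega^2$ it is a lattice of harmonic oscillators in vacuum, with frequency matrix $\Omega.$ A static magnetic field adds to $W$ an imaginary antisymmetric term.

\subsection{Symmetries}

We call a crystal \emph{centrosymmetric} if $\e(-x)=\e(x),$ each mode has a \emph{centre} $\tau_j\in\frac12\Lambda$ and a \emph{parity} $s_j\in\{1,-1\},$ in the sense that
\[
\varphi_j(2\tau_j-x)=s_j\varphi_j(x),
\]
and
\begin{equation}
S_k^*W(-k)S_k=W(k),\qquad S_k:=\diag\bigl(s_j\ee^{-2\ii k\cdot\tau_j}\bigr).
\label{Wsym}
\end{equation}
The condition \eqref{Wsym} holds for any constant Hermitian matrix $W$ that couples only modes with equal centres and equal parities. Electric dipole modes have $s_j=1,$ while magnetic dipole and electric quadrupole modes have $s_j=-1.$

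We call a crystal \emph{reciprocal} if $\e$ and all $\varphi_j$ are real and $W(-k)=\overline{W(k)}.$

\subsection{$M$-matrix}
\label{Mmatrix}

Let $\e=I,$ and let $\widehat\varphi(\xi)$ be the $3\times n$ matrix with columns $\int\varphi_j(x)\ee^{-\ii\xi\cdot x}dx.$ If $k+\Lambda^*$ contains no vector of length $\omega,$ one can eliminate $E$ from \eqref{system} by Fourier series. This gives $\bigl(W(k)-M(k)\bigr)p=0,$ where
\[
M(k):=\frac1{|Q|}\sum_{\xi\in k+\Lambda^*}\widehat\varphi(\xi)^*\,\frac{\omega^2I-\xi\xi^\top}{|\xi|^2-\omega^2}\,\widehat\varphi(\xi).
\]
The dispersion relation \cite[(7)--(8)]{AC2} is the equation $\det(W-M)=0$ for three Gaussian modes and $W(k)=\Omega^2-\omega^2-\Phi_k^*\Phi_k.$ We work with \eqref{system} itself, which remains meaningful at the poles of $M.$

\subsection{Point dipoles}

The matrix-valued distribution
\[
\Gamma:=\bigl(\omega^2I+\nabla\nabla^\top\bigr)\frac{\cos\omega|x|}{4\pi|x|}
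\]
satisfies $(\curl\curl-\omega^2)\Gamma=\omega^2\delta I.$ Take a finite set of sites $y,$ distinct modulo $\Lambda.$ To each of them assign a subspace $V_y\subset\C^3,$ with orthogonal projection $\Pi_y,$ and a Hermitian operator $\Theta_y$ on $V_y.$ Proper subspaces describe atoms that can be polarised in some directions only.

A Bloch wave for this array is a non-zero $k$-quasiperiodic distribution $E$ such that, for some $P_y\in V_y,$
\begin{equation}
(\curl\curl-\omega^2)E=\omega^2\sum_y\sum_{R\in\Lambda}\ee^{\ii k\cdot R}P_y\,\delta(\cdot-y-R),\qquad\Theta_yP_y=\Pi_yU_y(y),
\label{point}
\end{equation}
where $U_y:=E-\Gamma(\cdot-y)P_y.$ Near $y$ one has $\curl\curl U_y=\omega^2U_y.$ Hence $\dv U_y=0$ and $(\Delta+\omega^2)U_y=0$ there, so $U_y$ is smooth. For the single site $y=0$ and $V_0=\C^3$ this is the precise form of \eqref{point_intro}.

\begin{lemma}
\label{smearing}
For each such array there is a crystal with $\e=I$ that has Bloch waves at exactly the same quasimomenta. Its modes are even about the sites $y,$ and its matrix $W$ is constant and does not couple different sites. If all $\Pi_y$ and $\Theta_y\Pi_y$ are real matrices, the crystal can be taken reciprocal.
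\end{lemma}

\begin{proof}
Choose $\rho>0$ so that the closed balls of radius $\rho$ about the points $y+R$ are disjoint. Let $\phi$ be a smooth real radial function supported in $|x|<\rho,$ normalised by
\[
\int\phi(x)\frac{\sin\omega|x|}{\omega|x|}\,dx=1.
\]
By the mean value theorem for the Helmholtz equation, $(\phi*u)(x)=u(x)$ whenever $(\Delta+\omega^2)u=0$ in the ball of radius $\rho$ about $x.$ In particular, $\Gamma-\phi*\Gamma$ is supported in $|x|\le\rho.$ By rotational invariance, $\int\phi\,(\phi*\Gamma)=\gamma I$ for a real number $\gamma.$

Take the modes $\phi(\cdot-y)v,$ where $v$ runs over an orthonormal basis of $V_y,$ real if $\Pi_y$ is real. Identify $p$ with the collection $(P_y),$ and set $W:=\bigoplus_y(\Theta_y+\gamma).$ Relate two fields $E,$ $E'$ by
\[
E=E'+\sum_y\sum_{R\in\Lambda}\ee^{\ii k\cdot R}(\Gamma-\phi*\Gamma)(\cdot-y-R)P_y.
\]
Then $E$ satisfies the first equation in \eqref{point} if and only if $(E',p)$ satisfies the first equation in \eqref{system}. In that case $E'=(\phi*\Gamma)(\cdot-y)P_y+U_y$ in the ball about $y,$ so that the $y$-component of $\Phi_k^*E'$ equals $\gamma P_y+\Pi_yU_y(y).$ The second equations in \eqref{point} and \eqref{system} are therefore equivalent. Finally, $E=0$ if and only if $(E',p)=0.$
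\end{proof}

\section{Preliminary observations}
\label{prelim}

\subsection{A semibounded operator in the extended space}
\label{extended}

For $\beta>0$ consider the following form in $L^2_k\oplus\C^n,$ with domain $H^1_k\oplus\C^n:$
\begin{equation}
{\mathfrak a}_{k,\beta}[Z,p]:=\bigl\|\e^{-1/2}(\curl Z-\Phi_kp)\bigr\|^2+\beta\|\dv Z\|^2-\omega^2\|Z\|^2+\langle W(k)p,p\rangle.
\label{form}
\end{equation}
Since $\|\curl Z\|^2+\|\dv Z\|^2=\|\nabla Z\|^2,$ it is closed and bounded below. The associated self-adjoint operator $A_\beta(k)$ has compact resolvent.

After the substitution $Z=\ee^{\ii k\cdot x}u,$ the forms \eqref{form} have a common domain and depend smoothly on $k$ as bounded forms on it. Hence the resolvents, and with them the Riesz projections, are smooth in $k.$ It follows that \emph{the negative spectral subspaces of $A_\beta(k)$ form a smooth vector bundle of finite rank over any connected open subset of $\T$ on which $A_\beta(k)$ is invertible.}

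The space $L^2_k$ is the orthogonal sum of its divergence-free fields and the closed span of the longitudinal waves $\xi\ee^{\ii\xi\cdot x},$ $\xi\in(k+\Lambda^*)\setminus\{0\}.$ The form \eqref{form} splits accordingly, and
\begin{equation}
A_\beta(k)=A(k)\oplus\diag\bigl(\beta|\xi|^2-\omega^2\bigr)_{\xi\in(k+\Lambda^*)\setminus\{0\}}.
\label{split}
\end{equation}
Here $A(k)$ acts on the pairs $(Z,p)$ with $\dv Z=0$ and does not depend on $\beta.$ We denote its negative spectral subspace by ${\mathcal E}_k.$ Note that the pairs $(Z,0)$ with constant $Z$ are eigenvectors of $A(0)$ with eigenvalue $-\omega^2.$ They form a three-dimensional subspace of ${\mathcal E}_0.$

\begin{lemma}
\label{kernel}
A Bloch wave with quasimomentum $k$ exists if and only if $\ker A(k)\ne\{0\}.$
\end{lemma}

\begin{proof}
Let $Z\in H^1_k,$ $\dv Z=0,$ and put $E:=\e^{-1}(\curl Z-\Phi_kp).$ By \eqref{split}, the pair $(Z,p)$ is in the kernel if and only if
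\[
\langle E,\curl Z'-\Phi_kp'\rangle-\omega^2\langle Z,Z'\rangle+\langle W(k)p,p'\rangle=0\qquad\text{for all }(Z',p')\in H^1_k\oplus\C^n.
\]
This says that $\curl E=\omega^2Z$ and $W(k)p=\Phi_k^*E.$ Together with $\curl Z=\e E+\Phi_kp$ it gives \eqref{system}. Conversely, if $(E,p)$ solves \eqref{system}, then $Z:=\omega^{-2}\curl E$ is divergence-free and has its curl in $L^2_k.$ Thus $Z\in H^1_k,$ and the same identities hold. The two substitutions are inverse to each other.
\end{proof}

\subsection{Inversion}

Let the crystal be centrosymmetric, and put $(JZ)(x):=Z(-x).$ Changing the summation variable to $R'=-R-2\tau_j$ gives $J\Phi_k=\Phi_{-k}S_k.$ Also, $\curl J=-J\curl.$ By these identities and \eqref{Wsym}, the unitary map
\begin{equation}
{\mathcal I}:L^2_k\oplus\C^n\to L^2_{-k}\oplus\C^n,\qquad{\mathcal I}(Z,p):=(JZ,-S_kp),
\label{inversion}
\end{equation}
carries ${\mathfrak a}_{k,\beta}$ to ${\mathfrak a}_{-k,\beta}.$ It satisfies ${\mathcal I}^2=1,$ respects the splitting \eqref{split}, and maps ${\mathcal E}_k$ onto ${\mathcal E}_{-k}.$ For $K\in{\mathcal K}$ it is therefore an involution of ${\mathcal E}_K.$

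\begin{definition}
\label{counts}
For $K\in{\mathcal K}$ and $\sigma=\pm1,$ let $\nu_\sigma(K)$ be the dimension of the eigenspace ${\mathcal I}=\sigma$ in ${\mathcal E}_K,$ except that the three constant fields are not counted in $\nu_{+}(0).$ Set
\[
f_\sigma(K):=\nu_\sigma(K)+\delta_{K,0}\pmod 2.
\]
\end{definition}

\subsection{Line bundles over the two-dimensional torus}

The next lemma is known from the theory of topological insulators \cite{HPB, Turner}. We include the short proof.

\begin{lemma}
\label{chern}
Let ${\mathcal D}$ be a smooth Hermitian line bundle over $\R^2/2\pi\Z^2$ with Chern number $c.$ Suppose that the map $t\mapsto-t$ lifts to a smooth unitary involution of ${\mathcal D}.$ Then the product of the signs by which this involution acts at the four fixed points is $(-1)^c.$
\end{lemma}

\begin{proof}
By averaging, choose a unitary connection that is invariant under the involution. Let $\theta\in\{0,\pi\},$ and let $\eta,$ $\eta'$ be the signs at $(0,\theta),$ $(\pi,\theta).$ The two halves of the circle $t_2=\theta$ join these points and are interchanged by the involution. The parallel transports along them thus differ by the factor $\eta\eta',$ which is the holonomy of the circle.

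The involution preserves orientation and interchanges the cylinders $0\le t_2\le\pi$ and $-\pi\le t_2\le0.$ Each cylinder therefore carries half of the total curvature $2\pi c.$ By the Stokes formula, the ratio of the holonomies of the circles $t_2=\pi$ and $t_2=0$ is $\ee^{\pm\ii\pi c}.$
\end{proof}

\section{The parity rule for forbidden frequencies}
\label{rule_section}

A vector $a\in\Lambda$ is called primitive if it belongs to a basis of $\Lambda.$ For such $a$ the sets
\[
\T_{a,\theta}:=\{k\in\T:\ k\cdot a=\theta\ ({\rm mod}\ 2\pi)\}
\]
are two-dimensional tori. Those with $\theta=0$ and $\theta=\pi$ are invariant under inversion, and each contains four points of ${\mathcal K}.$

\begin{theorem}
\label{rule}
Suppose that $\omega$ is a forbidden frequency of a centrosymmetric crystal. Then the spaces ${\mathcal E}_k$ form a smooth vector bundle ${\mathcal E}$ over $\T\setminus\{0\}.$ For a primitive vector $a,$ let $c(a)$ be its Chern number over $\T_{a,\pi}.$ The following statements hold for both $\sigma=\pm1:$

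1. For $\theta=0$ and for $\theta=\pi$ one has
\begin{equation}
\sum_{K\in{\mathcal K}\cap\T_{a,\theta}}f_\sigma(K)=c(a)\pmod2.
\label{plane}
\end{equation}

2. The number $\sum_{K\in{\mathcal K}}\nu_\sigma(K)$ is odd.

3. If the crystal is reciprocal, then $c(a)=0,$ and $f_\sigma-f_\sigma(0)$ is a homomorphism from ${\mathcal K}$ to $\Z/2\Z.$
\end{theorem}

\begin{proof}
By Lemma \ref{kernel}, the operator $A(k)$ is invertible for all $k\in\T.$

I. Let $k_0\ne0$ in $\T.$ For large $\beta$ the second summand in \eqref{split} is positive and invertible for all $k$ near $k_0.$ For such $k$ the space ${\mathcal E}_k$ is the negative subspace of the invertible operator $A_\beta(k).$ Hence ${\mathcal E}$ is a smooth bundle over the connected set $\T\setminus\{0\}.$ Denote its rank by $m.$

II. We next consider a neighbourhood of $k=0.$ Choose $\beta$ such that $\beta|G|^2>\omega^2$ for all $G\in\Lambda^*\setminus\{0\}.$ Then choose a small ball $U$ about the origin in which
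\[
\beta|k|^2<\omega^2<\beta|k+G|^2\qquad\text{for all }G\in\Lambda^*\setminus\{0\}.
\]
The operator $A_\beta(k)$ is invertible for all $k\in U,$ including $k=0.$ Its negative subspaces ${\mathcal F}_k$ thus form a smooth bundle over $U.$ By \eqref{split},
\begin{equation}
{\mathcal F}_0={\mathcal E}_0,\qquad{\mathcal F}_k={\mathcal E}_k\oplus\C\ell_k\quad(k\ne0),\qquad\ell_k:=\Bigl(|Q|^{-1/2}\frac k{|k|}\ee^{\ii k\cdot x},\,0\Bigr).
\label{F}
\end{equation}
In particular, $\dim{\mathcal E}_0=m+1.$ Therefore $\nu_++\nu_-$ equals $m-2$ at $K=0$ and $m$ at the other points of ${\mathcal K},$ so that
\begin{equation}
f_+(K)+f_-(K)=m\pmod2,\qquad K\in{\mathcal K}.
\label{pm}
\end{equation}

III. Glue the line bundle $\bigwedge^m{\mathcal E}$ over $\T\setminus\{0\}$ to the line bundle $\bigwedge^{m+1}{\mathcal F}$ over $U$ by the smooth unitary map
\[
v\mapsto v\wedge\ell_k,\qquad k\in U\setminus\{0\}.
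\]
The result is a Hermitian line bundle ${\mathcal D}$ over the whole of $\T.$ It follows from \eqref{inversion} and \eqref{F} that ${\mathcal I}\ell_k=-\ell_{-k}.$ Hence the involutions
\[
\textstyle\bigwedge^m{\mathcal I}\ \text{ over }\T\setminus\{0\},\qquad-\bigwedge^{m+1}{\mathcal I}\ \text{ over }U
\]
agree under the gluing and define an involution of ${\mathcal D}.$ At $K\in{\mathcal K}\setminus\{0\}$ it acts by $(-1)^{\nu_-(K)},$ and at $K=0$ by $-(-1)^{\nu_-(0)}.$ In both cases the sign is $(-1)^{f_-(K)}.$

The Chern number of ${\mathcal D}$ over $\T_{a,\theta}$ does not depend on $\theta,$ and for $\theta=\pi$ it is $c(a).$ Lemma \ref{chern} now gives \eqref{plane} for $\sigma=-1.$ As the sum has four terms, \eqref{pm} gives it for $\sigma=1.$ Adding the identities for $\theta=0$ and $\theta=\pi$ we obtain $\sum_Kf_\sigma(K)=0,$ which is the second statement.

IV. In a reciprocal crystal, complex conjugation maps ${\mathcal E}_k$ antilinearly onto ${\mathcal E}_{-k}.$ The pull-back of ${\mathcal E}$ by inversion is thus isomorphic to the conjugate bundle. Inversion preserves the orientation of $\T_{a,\pi},$ so $c(a)=-c(a).$

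Let $K_1,K_2$ be distinct non-zero elements of ${\mathcal K}.$ The subgroup they generate is the kernel of a character $K\mapsto\ee^{\ii K\cdot a},$ $a\in\Lambda\setminus2\Lambda.$ We may take $a$ to have coordinates $0$ or $1$ in a basis of $\Lambda,$ and then it is primitive. Now \eqref{plane} with $\theta=0$ reads
\[
f_\sigma(0)+f_\sigma(K_1)+f_\sigma(K_2)+f_\sigma(K_1+K_2)=0.
\]
This identity is trivial for the remaining pairs $K_1,K_2,$ and the third statement follows.
\end{proof}

\section{Lattices of resonators and the main result}
\label{main_section}

In this section $\e=I,$ so the resonators are placed in vacuum.

\begin{lemma}
\label{free}
Let the crystal be centrosymmetric. If $K\in{\mathcal K}$ and $S_K=sI$ with $s=\pm1,$ then $\nu_s(K)$ is even.
\end{lemma}

\begin{proof}
By \eqref{inversion}, the eigenspace ${\mathcal I}=s$ consists of the pairs $(Z,0)$ with $JZ=sZ.$ It reduces $A(K),$ and the form of $A(K)$ on it is $\|\curl Z\|^2-\omega^2\|Z\|^2.$ Apart from the constants, which are not counted, this part of $A(K)$ is diagonalised by the fields
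\[
v\bigl(\ee^{\ii\xi\cdot x}+s\ee^{-\ii\xi\cdot x}\bigr),\qquad\xi\in(K+\Lambda^*)\setminus\{0\},\quad v\cdot\xi=0.
\]
Each pair $\pm\xi$ contributes the eigenvalue $|\xi|^2-\omega^2$ twice.
\end{proof}

\subsection{One site per cell}

\begin{theorem}
\label{main}
Let $\Lambda\subset\R^3$ be any lattice, and let $\omega>0,$ $\e=I.$ Suppose that the modes $\varphi_1,\dots,\varphi_n$ are all even or all odd, and that $W(-k)=W(k),$ for example that $W$ is constant. Then there is a Bloch wave of frequency $\omega.$
\end{theorem}

\begin{proof}
The crystal is centrosymmetric, with $S_k=sI$ for all $k.$ By Lemma \ref{free}, the sum $\sum_K\nu_s(K)$ is even. If $\omega$ were forbidden, it would be odd by Theorem \ref{rule}.
\end{proof}

Combining this with Lemma \ref{smearing} we obtain the answer to the question of Section \ref{intro}.

\begin{corollary}
\label{main_point}
For every lattice $\Lambda,$ every $\omega>0$ and every Hermitian $\Theta,$ the problem \eqref{point_intro} has a non-zero solution for some $k\in\R^3.$ The same holds if the dipole is confined to a subspace of $\C^3.$ In particular, no Bravais lattice of lossless point dipoles has a complete photonic band gap, whatever the dependence of the polarisability on frequency.
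\end{corollary}

\begin{remark}
Reciprocity has not been used, so the conclusion holds for atoms in a static magnetic field. Theorem \ref{main} also covers magnetic dipoles, multipoles of any single parity, and extended modes that overlap with those of the neighbouring cells.
\end{remark}

\subsection{Two sites per cell}

Suppose now that a second resonator, possibly of a different kind, is placed at a point of $\frac12\Lambda\setminus\Lambda.$ Modulo $\Lambda$ this point is $a/2$ with $a$ primitive. The rock-salt and caesium chloride structures are of this form, and so is a lattice in which every second layer has been modified.

\begin{theorem}
\label{two}
Let $\e=I,$ and let $a\in\Lambda$ be primitive. Consider a centrosymmetric crystal whose modes all have the same parity and have their centres in $\{0,a/2\}.$ At any forbidden frequency the Chern number $c(a)$ is odd. In particular, if the crystal is reciprocal, no frequency is forbidden. The last assertion holds also for point dipoles at $0$ and $a/2$ with arbitrary real symmetric matrices $\Theta_0,$ $\Theta_{a/2}.$
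\end{theorem}

\begin{proof}
Let $s$ be the common parity. At the four points $K\in{\mathcal K}\cap\T_{a,0}$ we have $S_K=sI.$ By Lemma \ref{free}, $f_s(K)=\delta_{K,0}$ at these points, and \eqref{plane} shows that $c(a)$ is odd. For a reciprocal crystal this contradicts the third statement of Theorem \ref{rule}. The case of point dipoles follows by Lemma \ref{smearing}.
\end{proof}

\subsection{Three sites per cell}

Theorem \ref{two} does not extend to three centres. A gap appears when the three oscillators of an atom are moved to the three edges of a cubic cell. Let $\Lambda=\Z^3,$ with standard basis $e_1,e_2,e_3,$ and let $\psi$ be the indicator function of $[-1/2,1/2]^3.$ For $g>0$ set
\begin{equation}
\varphi_j(x):=g\,e_j\int_0^1\psi(x-te_j)\,dt,\quad j=1,2,3,\qquad W:=(g^2-\omega^2)I.
\label{edges}
\end{equation}
This crystal is reciprocal and centrosymmetric, with $s_j=1$ and $\tau_j=e_j/2.$

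\begin{proposition}
\label{three}
If $g$ is sufficiently small, every frequency with $1.01\le\omega^2/g^2\le1.02$ is forbidden for the crystal \eqref{edges}.
\end{proposition}

\begin{proof}
Write $\omega^2=g^2(1+w),$ $w\in[0.01,0.02],$ and take $k\in[-\pi,\pi]^3.$ Let $(E,p)$ solve \eqref{system}. Put $q:=gp$ and $E=\sum E_\xi\ee^{\ii\xi\cdot x},$ where $\xi\in k+2\pi\Z^3.$ Then
\begin{equation}
\bigl(|\xi|^2I-\xi\xi^\top-\omega^2I\bigr)E_\xi=\omega^2F(\xi)q,\qquad-wq=\sum_\xi F(\xi)^*E_\xi,
\label{edge_system}
\end{equation}
where $F(\xi):=\widehat\psi(\xi)\diag\bigl((1-\ee^{-\ii\xi_j})/(\ii\xi_j)\bigr).$ We have $\sum_\xi\|F(\xi)\|^2\le\sum_\xi|\widehat\psi(\xi)|^2=1$ and
\[
\xi^\top F(\xi)=\widehat\psi(\xi)\,d^\top,\qquad d_j:=-\ii\bigl(1-\ee^{-\ii k_j}\bigr),\qquad\frac2\pi|k|\le|d|\le|k|.
\]
For $|\xi|\ge2\omega$ the first equation in \eqref{edge_system} therefore yields
\begin{equation}
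F(\xi)^*E_\xi=-\frac{|\widehat\psi(\xi)|^2}{|\xi|^2}\Bigl(\overline d\,d^\top+O(\omega^2)\Bigr)q.
\label{edge_term}
\end{equation}
Let $\delta>0$ be small and $2\omega\le\delta.$ All implied constants below are absolute.

(a) Let $|k|<\delta.$ By \eqref{edge_term}, the terms with $\xi\ne k$ contribute $O(\delta^2)|q|$ to the sum in \eqref{edge_system}. Since $F(k)=I+O(\delta),$ we get $q=-w^{-1}\bigl(I+O(\delta)\bigr)E_k.$ Substitute this into the equation for $E_k$ and take the scalar product with $E_k:$
\[
|k\times E_k|^2+\omega^2\bigl(w^{-1}-1+O(\delta)\bigr)|E_k|^2=0.
\]
For a sufficiently small $\delta,$ which we now fix, this forces $E_k=0.$ Then $q=0$ and $E=0.$

(b) Let $|k|\ge\delta.$ Now \eqref{edge_term} applies to all $\xi,$ and
\[
\biggl(wI-\overline d\,d^\top\sum_\xi\frac{|\widehat\psi(\xi)|^2}{|\xi|^2}\biggr)q=O(\omega^2/\delta^2)|q|.
\]
The subtracted matrix is Hermitian of rank one. Its non-zero eigenvalue is at least
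\[
|d|^2|\widehat\psi(k)|^2/|k|^2\ge(2/\pi)^8>0.026.
\]
Hence all eigenvalues of the matrix on the left have modulus at least $0.006.$ For small $g$ it follows that $q=0,$ and then $E=0.$
\end{proof}

\section{Small dielectric balls of arbitrary contrast}
\label{balls}

We now take $n=0$ and
\begin{equation}
\e(x)=\begin{cases}\kappa,&x\in B_r+\Lambda,\\ 1,&\text{otherwise},\end{cases}\qquad B_r:=\{|x|<r\},\quad\kappa\ge1.
\label{ball_eps}
\end{equation}
This crystal is centrosymmetric and reciprocal. When $\kappa$ is of order $r^{-2}$ the balls resonate at frequencies of order one, so it is not a small perturbation of vacuum. At a forbidden frequency $\omega,$ the rank $m$ of ${\mathcal E}$ is the number of bands below $\omega.$

A ball has modes of both parities, so Theorem \ref{main} does not apply. We show, however, that in the limit $r\to0$ the two parities never resonate at the same frequency.

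\subsection{Resonances of a single ball}

Let $Y$ be the space of fields in $L^2(\R^3;\C^3)$ that are divergence-free in $\R^3$ and vanish outside $B_1.$ Its orthogonal complement in $L^2(B_1;\C^3)$ consists of gradients. Let $N$ be the compact positive operator on $Y$ defined by
\[
\langle NF,F\rangle=\iint\frac{F(x)\cdot\overline{F(y)}}{4\pi|x-y|}\,dx\,dy.
\]
This operator describes the resonances of a small particle of high index, see \cite{ALZ}, where its eigenvalues for a ball are expressed through zeros of the spherical Bessel functions $j_l.$ We need to keep track of parity.

\begin{lemma}
\label{bessel}
The restrictions of $N$ to even and to odd fields have no positive eigenvalue in common.
\end{lemma}

\begin{proof}
Let $NF=z^{-2}F,$ where $z>0,$ $F\ne0$ and $F(-x)=\eta F(x).$ Let $\Psi$ be the Newton potential of $F,$ so that $\dv\Psi=0$ and $\curl\curl\Psi=F.$ In $B_1$ we have $F=z^2(\Psi-\nabla h),$ where $h$ is harmonic with Neumann data $x\cdot\Psi.$ Hence $F\in H^2(B_1),$ and
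\[
\curl F=z^2\curl\Psi,\qquad(\Delta+z^2)F=0\qquad\text{in }B_1.
\]

The function $u:=x\cdot F$ has parity $-\eta,$ solves $(\Delta+z^2)u=0$ in $B_1,$ and vanishes on the boundary. If $u\ne0,$ then $j_l(z)=0$ for some $l\ge0$ with $(-1)^l=-\eta.$

The function $v:=x\cdot\curl\Psi=(x\times\nabla)\cdot\Psi$ has parity $\eta$ and has zero mean over spheres about the origin. The operator $x\times\nabla$ commutes with the Newton potential and with multiplication by ${\bf1}_{B_1}.$ Thus $v$ is the Newton potential of $z^2{\bf1}_{B_1}v.$ Its component of degree $l+1\ge1$ in spherical harmonics is proportional to $j_{l+1}(z|x|)$ inside the ball and to $|x|^{-l-2}$ outside. If this component is not zero, matching values and normal derivatives gives
\[
0=zj_{l+1}'(z)+(l+2)j_{l+1}(z)=zj_l(z),
\]
and again $(-1)^l=-\eta.$

If $u=v=0,$ then on each sphere $|x|={\rm const}<1$ the field $F$ is tangential, with zero surface divergence and zero surface curl. Such a field vanishes. We conclude that $z$ is always a zero of some $j_l$ with $(-1)^l=-\eta.$

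It remains to recall that $j_l$ and $j_{l'},$ $l<l',$ have no common positive zero, {\it cf.} \cite[Section 15.28]{Watson}. Indeed, if $j_l(z)=0,$ then $j_{l+1}(z)\ne0,$ and by the three-term recurrence $j_{l'}(z)/j_{l+1}(z)$ is the value at $1/z$ of a non-zero polynomial with integer coefficients. A common zero would thus be algebraic. On the other hand, $j_l(z)={\rm Re}\bigl(\ee^{\ii z}P_l(1/z)\bigr),$ where the polynomial $P_l$ has coefficients in $\Z[\ii]$ and no positive zeros. Then $\ee^{2\ii z}$ would be algebraic too, contrary to Lindemann's theorem.
\end{proof}

\subsection{Decoupling of the balls from the ambient medium}

Fix $K\in{\mathcal K}.$ Let $X$ be the space of divergence-free fields in $L^2_K,$ with zero mean if $K=0.$ Let ${\mathcal G}$ be the inverse of $-\Delta$ on $X.$ Equip $X$ with the norm $\|D\|_\e:=\|\e^{-1/2}D\|,$ and let $T$ be the compact operator associated, in this norm, with the form $\omega^2\langle{\mathcal G}D,D\rangle_{L^2}.$

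The substitution $D=\curl Z$ reverses parity. It maps the divergence-free fields in $H^1_K,$ with zero mean if $K=0,$ bijectively onto $X,$ and $\|Z\|^2=\langle{\mathcal G}D,D\rangle.$ By the variational principle,
\begin{equation}
\nu_\sigma(K)=\#\bigl\{\text{eigenvalues of $T$ greater than $1$ on fields of parity $-\sigma$}\bigr\}.
\label{BS}
\end{equation}

Let $X_0\subset X$ consist of the fields that vanish outside the balls. In the cell $Q$ they have the form $F(x/r),$ $F\in Y;$ note that every $F\in Y$ has zero mean. Let $X_1$ be the orthogonal complement of $X_0.$ It is the same for $\|\cdot\|_\e$ and for the $L^2$-norm, because $\e$ is constant on the balls. Denote the corresponding blocks of $T$ by $T_{ij}.$ All of them respect parity.

\begin{lemma}
\label{blocks}
Set $z:=\omega r\sqrt\kappa.$ The following statements hold as $r\to0,$ uniformly in $\kappa\ge1$ and $\omega>0:$

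1. The block $T_{00}$ is unitarily equivalent, with parity preserved, to $z^2\bigl(N+O(r)\bigr).$

2. One has $\|T_{01}\|\le C\omega zr^{1/2}.$

3. For each parity and each $j,$ the $j$-th largest eigenvalue of $\omega^{-2}T_{11}$ tends to the $j$-th largest eigenvalue $g_j$ of ${\mathcal G}$ on the fields of that parity.
\end{lemma}

\begin{proof}
The operator ${\mathcal G}$ is the convolution with a function that is square integrable over $Q$ and differs from $(4\pi|x|)^{-1}$ by a function bounded near the origin. For $D_0=F(\cdot/r)$ this gives
\[
\langle{\mathcal G}D_0,D_0\rangle=r^5\langle NF,F\rangle+O(r^6)\|F\|^2,\qquad\|D_0\|_\e^2=\kappa^{-1}r^3\|F\|^2,
\]
and the first statement follows.

If $D\in X_1,$ then $D=\nabla u$ in $B_r,$ where we may take $u$ with zero mean. Extend $u$ to $\tilde u\in H^1_0(B_{2r})$ with $\|\nabla\tilde u\|\le C\|\nabla u\|_{L^2(B_r)}.$ By scaling, $C$ does not depend on $r.$ Since $D$ is divergence-free, it is orthogonal to $\nabla\tilde u,$ whence $\|D\|_{L^2(B_r)}\le C\|D\|_{L^2(B_{2r}\setminus B_r)}.$ Consequently,
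\begin{equation}
\|D\|_\e\le\|D\|\le C\|D\|_\e,\qquad D\in X_1.
\label{equiv}
\end{equation}
For $D_0\in X_0,$ Young's inequality gives
\[
\|{\mathcal G}D_0\|\le C\|D_0\|_{L^1(Q)}\le Cr^{3/2}\sqrt\kappa\,\|D_0\|_\e.
\]
Together with \eqref{equiv} this proves the second statement.

Let $\Pi$ be the projection onto the Fourier modes with $|\xi|\le L.$ For $D\in X_1$ we have
\[
\langle{\mathcal G}D,D\rangle\le\langle{\mathcal G}\Pi D,\Pi D\rangle+CL^{-2}\|D\|_\e^2,
\]
\[
\|\Pi D\|\le\|D\|_{L^2(Q\setminus B_r)}+C_L\|D\|_{L^1(B_r)}\le\bigl(1+C_L'r^{3/2}\bigr)\|D\|_\e.
\]
Require $\Pi D$ to be orthogonal to the first $j-1$ eigenfunctions of ${\mathcal G}$ of the given parity. The min-max principle shows that the upper limit of the $j$-th eigenvalue is at most $g_j+CL^{-2},$ and $L$ is arbitrary.

For the lower bound, take $D$ in the span of the first $j$ such eigenfunctions, and let $D_1$ be its projection onto $X_1.$ Then $\|D-D_1\|\le\|D\|_{L^2(B_r)}=O(r^{3/2})\|D\|$ and $\|D_1\|_\e\le\|D\|.$ Hence $\langle{\mathcal G}D_1,D_1\rangle\ge\bigl(g_j-o(1)\bigr)\|D_1\|_\e^2$ on a $j$-dimensional subspace of $X_1.$
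\end{proof}

\subsection{Location of possible gaps}

Let ${\mathcal B}$ be the discrete set of all $t>0$ such that either $t=|G|$ for some $G\in\Lambda^*,$ or there are three vectors in $\frac12\Lambda^*\setminus\Lambda^*,$ each of length $t,$ whose sum lies in $\Lambda^*.$

\begin{theorem}
\label{ball_theorem}
For every lattice $\Lambda,$ every $m_0\in{\mathbb N}$ and every $\delta>0$ there is $r_0>0$ with the following property. If $r<r_0$ and $\kappa\ge1,$ then any forbidden frequency of the crystal \eqref{ball_eps} that has at most $m_0$ bands below it lies within distance $\delta$ of ${\mathcal B}.$
\end{theorem}

\begin{proof}
Consider a sequence of crystals with $r\to0$ and of forbidden frequencies $\omega$ with $m\le m_0.$ Since $\e\ge1,$ the Bloch frequencies do not exceed those of vacuum, so the numbers $\omega$ are bounded. For $K\ne0$ the operator $T,$ and hence also $T_{00},$ has at most $m_0$ eigenvalues greater than $1.$ As $N$ has infinite rank, the numbers $z$ are bounded by Lemma \ref{blocks}. Passing to a subsequence, we assume that $\omega\to\omega_0\ge0$ and $z\to z_0\ge0.$ It suffices to show that $\omega_0\in{\mathcal B}.$

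By Lemma \ref{bessel} we can choose $\sigma$ so that $1$ is not an eigenvalue of $z_0^2N$ on fields of parity $-\sigma.$ Let $b$ be the number of eigenvalues of this restriction that exceed $1.$ It does not depend on $K.$

Call $K\in{\mathcal K}$ \emph{exceptional} if $K+\Lambda^*$ contains a non-zero vector of length $\omega_0.$ For non-exceptional $K,$ the number $1$ is not an eigenvalue of $\omega_0^2{\mathcal G}.$ Then \eqref{BS} and Lemma \ref{blocks} give, far enough along the sequence,
\[
\nu_\sigma(K)=b+2\,\#\bigl\{\text{pairs }\pm\xi\in K+\Lambda^*:\ 0<|\xi|<\omega_0\bigr\}.
\]

If $K=0$ is exceptional, then $\omega_0\in{\mathcal B}.$ Otherwise $f_\sigma(0)=b+1,$ while $f_\sigma(K)=b$ at every non-exceptional $K\ne0.$ By the third statement of Theorem \ref{rule}, the set
\begin{equation}
{\mathcal H}:=\{K\in{\mathcal K}:\ f_\sigma(K)=f_\sigma(0)\}
\label{H}
\end{equation}
is a subgroup of order $4$ or $8.$ All its non-zero elements are exceptional, and three of them add up to zero. Therefore $\omega_0\in{\mathcal B}.$
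\end{proof}

\begin{corollary}
\label{fundamental}
Suppose that $\Lambda$ is simple, face-centred or body-centred cubic, or that no three shortest non-zero vectors of $\Lambda^*$ add up to zero. Then there is $r_0>0$ such that for all $r<r_0$ and all $\kappa\ge1$ the crystal \eqref{ball_eps} has no complete gap among its first four bands.
\end{corollary}

\begin{proof}
Let $G$ be a shortest non-zero vector of $\Lambda^*.$ At $K=G/2$ vacuum has four modes of frequency $|G|/2,$ so $m\le3$ implies $\omega\le|G|/2.$ If the assertion fails, the preceding proof with $m_0=3$ yields $\omega_0\in{\mathcal B}$ with $\omega_0\le|G|/2.$ Hence $\omega_0=|G|/2,$ and there are shortest vectors $G_1,G_2,G_3$ whose sum lies in $2\Lambda^*.$

The four vectors $G_1\pm G_2\pm G_3$ then belong to $2\Lambda^*.$ The mean of their squared lengths is $3|G|^2<|2G|^2,$ so one of them is zero. Thus three shortest vectors add up to zero. This is impossible for the simple and face-centred cubic lattices, whose shortest dual vectors are proportional to $\pm e_j$ and to $(\pm1,\pm1,\pm1),$ respectively.

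For the body-centred cubic lattice there are twelve shortest dual vectors, which give six exceptional points. The cubic group permutes these points transitively and leaves $f_\sigma$ invariant. The subgroup \eqref{H} would then have one or seven elements, a contradiction.
\end{proof}

\begin{remark}
For balls our result is partial. We do not decide whether gaps can open near the points of ${\mathcal B},$ and the argument says nothing about balls that are not small.
\end{remark}

\section{Relation to earlier results}
\label{discussion}

1. The absence of a gap for atomic Bravais lattices had been observed in computations for particular lattices \cite{Klugkist, AC1, AC2}. We are not aware of an earlier argument that covers all lattices, or anisotropic and gyrotropic atoms. Corollary \ref{main_point} shows that a complete gap requires at least two atoms per primitive cell. According to the numerical results of \cite{AC2}, two suffice in the diamond structure. This is consistent with Theorem \ref{two}, because the two sites of diamond do not differ by half a lattice vector.

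\

\noindent 2. Brechtelsbauer and Malz \cite{BM} obtain numerically a gap for both polarisations in a simple cubic array by shifting the levels of the atoms in every second layer. This is the geometry of Theorem \ref{two}. In the lossless dipole model, any complete gap in this geometry requires broken time-reversal symmetry and has an odd Chern number.

\

\noindent 3. The effect of the singularity at $k=0$ on the connectivity of photonic bands was analysed by Watanabe and Lu \cite{WL} and by Christensen, Po, Joannopoulos and Solja\v ci\'c \cite{Christensen}; see also \cite{Hwang}. The device of adding a longitudinal mode and then subtracting its symmetry data is due to \cite{Christensen}, where it is used to obtain topological obstructions to the lowest gap for several space groups. Theorem \ref{rule} should be regarded as an operator-theoretic proof of that prescription for inversion, extended to media with resonators. A space group alone does not exclude gaps, as Proposition \ref{three} illustrates. The further ingredient here is that one parity class can be counted exactly (Lemma \ref{free}) or asymptotically (Lemma \ref{blocks}). For resonators of one parity this excludes gaps at all frequencies at once.

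\

\noindent 4. That the second and third bands of a face-centred cubic lattice of spheres do not separate was found numerically in \cite{LeungLiu, HCS}, and was attributed in \cite{LeungLiu} to symmetry at one point of the Brillouin zone. Corollary \ref{fundamental} shows that for small balls the obstruction survives a generic deformation of the lattice, which removes every point symmetry but inversion. The splitting of divergence-free fields used in Lemma \ref{blocks} is a periodic version of the one used for a single particle in \cite{ALZ}.

\end{document}
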